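# A short proof of the universal blow-up bound for the focusing mass-critical nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of two theorems of Kwak and Kwon on $L^2$ solutions of the focusing mass-critical nonlinear Schrödinger equation. The first excludes blow-up at the self-similar rate in every dimension. The second is the log–log bound for radial solutions, with the sharp coefficient $\sqrt{2\pi}$. We derive the first from a Liouville theorem in a half-space, and the second from one weighted momentum identity on the half-line.

## 1. Introduction

This paper concerns singularity formation for
$$
iu_t+\Delta u+|u|^{\frac4d}u=0,\qquad u(0)=u_0\in L^2(\mathbb R^d).\tag{NLS}
$$
Solutions are taken in $C_tL^2_x\cap L^{2+4/d}_{t,x}$ on compact time intervals. They conserve the scale-invariant mass $M(u)=\int|u|^2dx$. A solution *blows up* at $T<\infty$ if it cannot be continued to time $T$.

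Let $Q$ be the positive radial $H^1$ solution of $\Delta Q+Q^{1+4/d}=Q$. Dodson [Do] proved that solutions with $M(u)<M(Q)$ are global and scatter. For larger mass blow-up occurs [G], and some mass then concentrates at the self-similar scale $\sqrt{T-t}$ [B, Ke, BV].

Formal arguments [Fr, LPSS] predicted that the true scale is smaller by a factor $\sqrt{\log|\log(T-t)|}$, because mass tunnels out of the collapsing core. Perelman [P] constructed such solutions. Merle and Raphaël [MR1, MR2, MR3] developed the theory for $H^1$ data of mass close to $M(Q)$. Kwak and Kwon [KK] then obtained the following results for $L^2$ data of any size.

**Theorem 1.1** (No self-similar blow-up). *Let $d\ge1$, and suppose that a solution $u$ of (NLS) blows up at $T<\infty$. Then for all $\epsilon>0$,*
$$
\limsup_{t\to T}\ \sup_{x_0\in\mathbb R^d}\int_{|x-x_0|\le\epsilon\sqrt{T-t}}|u(t,x)|^2dx\ge M(Q).
$$

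**Theorem 1.2** (Log–log bound). *Let $d\ge2$, and suppose that a radial solution $u$ of (NLS) blows up at $T\in(0,\infty)$.*

1. *There is $z^*\in L^2(\mathbb R^d)$ such that $\|u(t)-z^*\|_{L^2(|x|\ge r\sqrt{T-t})}\to0$ as $t\to T$, for each $r>0$.*
2. *For $0<\delta<1$, put $\lambda_\delta(t)=\inf\{r>0:\|u(t)-z^*\|_{L^2(|x|\ge r)}\le\delta\}$. There is a finite constant $C=\sqrt{2\pi+o_{\delta\to0}(1)}\,|\log\delta|$ such that, for all $t_*$ close to $T$,*
$$
\int_0^{t_*}\frac{\lambda_\delta^2(t)}{T-t}\frac{dt}{T-t}\le C^2\int_0^{t_*}\frac1{\log|\log(T-t)|}\frac{dt}{T-t}.\tag{1.1}
$$

*Remark 1.3.* If $T\ge1/e$, the last integral is understood to start at a time with $T-t<1/e$. In every case it is asymptotic to $|\log(T-t_*)|/\log|\log(T-t_*)|$.

The only earlier proofs we know are those of [KK]. A recent paper of Zhang [Z] finds the limit of the mass density for nonradial $H^1$ solutions, but its theorem does not concern the rate.

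In [KK], Theorem 1.2 requires weighted Besov decompositions of $u$ and of its pseudo-conformal transform, piecewise regular approximate solutions, and a nonlinear integro-differential inequality. The sharp coefficient requires a second decomposition and an induction over annuli. We replace all of this by two estimates for the operator $2i\partial_s+\partial_r^2+r^2$ on the half-line.

- A pointwise convolution inequality shows that the nonlinearity is an $O(r^{-2})$ potential plus a source of finite total size (Section 4).
- The momentum identity with a weight $e^\phi$ is coercive when $\phi'>0$ and $\phi'^2-\phi''+r^2$ increases (Section 5). To leading order, the borderline choice is $\phi'=\sqrt{k^2-r^2}$. Its integral $\pi k^2/4$ gives the sharp coefficient directly.

For Theorem 1.1 we keep the compactness reduction of [KK], which we prove in a shortened form, and replace the rigidity argument. The new argument treats all dimensions together. It needs no additional regularity, virial estimate or rate of spatial decay. We do not revisit the saturated regime [KK, Theorem 1.5].

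Several ideas below come from [KK]: the view of the log–log gap as a linear effect in lens variables, the separation of a radiative part, and the use of the Ionescu–Kenig inequality after a pseudo-conformal map. Solving incoming and outgoing waves in opposite time directions goes back to [E, T, KTV], and to [KPV] in unique continuation. The identity (5.6) is a time-dependent form of the one used for resolvent estimates in [CV, Da], and $\phi$ approximates an Agmon distance.

## 2. Preliminaries

### 2.1. Notations

We set $p=2+\frac4d$. Implicit constants depend on $d$, and in Sections 4–6 also on $M(u)$. We use the Strichartz estimates and the local theory of (NLS) freely.

### 2.2. The lens transform and the repulsive oscillator

For a solution $u$ on $[0,T)$, put
$$
T-t=Te^{-2s},\qquad L=2\sqrt{T-t},\qquad \underline u(s,y)=L^{d/2}e^{i|y|^2/2}u(t,Ly).\tag{2.1}
$$
Then, for $s\ge0$,
$$
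2i\underline u_s+\Delta\underline u+|y|^2\underline u+|\underline u|^{4/d}\underline u=0.\tag{2.2}
$$
A solution of (2.2) for all $s\in\mathbb R$ gives a solution $w$ of (NLS) on $(-\frac12,\frac12)$ through
$$
w\big(\tfrac12\tanh s,\ y\operatorname{sech}s\big)=(\cosh s)^{d/2}e^{-\frac i2|y|^2\tanh s}\,\underline u(s,y).\tag{2.3}
$$
Both transformations preserve the mass, and both apply to the linear equations as well.

On the line, let
$$
P=2i\partial_s+\partial_r^2+r^2,\qquad U(s)=e^{\frac{is}2(\partial_r^2+r^2)}.
$$
By Mehler's formula, $U(s)$ has kernel
$$
K(s;r,r')=(2\pi i\sinh s)^{-1/2}\exp\Big(i\,\frac{(r^2+r'^2)\cosh s-2rr'}{2\sinh s}\Big).\tag{2.4}
$$

### 2.3. Incoming and outgoing waves

Fix a smooth nondecreasing $\theta_+$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Put $\theta_-(\xi)=\theta_+(-\xi)$ and $\theta_0=1-\theta_+-\theta_-$. Given $N\ge1$ and $\iota\in\{+,-,0\}$, let $\Pi_\iota$ be the Fourier multiplier with symbol $\theta_\iota(\xi/N)$, and let
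$$
g_\iota(\tau,x)=\frac1{2\pi}\int e^{ix\xi-i\tau\xi^2/2}\,\theta_\iota(\xi/N)\,d\xi .
$$
We call $(\iota,\tau)$ *admissible* in three cases: $\iota=+$ and $\tau<0$; $\iota=-$ and $\tau>0$; or $\iota=0$, $N=1$ and $|\tau|\le2$.

**Lemma 2.1.** *We have $|g_\iota|\lesssim|\tau|^{-1/2}$. If $(\iota,\tau)$ is admissible and $x\ge-N|\tau|/2$, then*
$$
|\partial_x^jg_\iota(\tau,x)|\lesssim N^{j-3}(|x|+N|\tau|)^{-4},\qquad j=0,1,2.\tag{2.5}
$$

*Proof.* The first bound is van der Corput's lemma. For $\iota=\pm$, the derivative of the phase on the support of the symbol is $x+|\tau\xi|\gtrsim|x|+|\tau\xi|$. Each integration by parts gains $|\xi|^{-1}(|x|+N|\tau|)^{-1}$, and four of them give (2.5). For $N=1$ and $|\tau|\le2$, the functions $g_0(\tau,\cdot)$ are bounded in the Schwartz class. ∎

Write $\tau=\tanh\sigma$. Completing the square in (2.4) shows that $\Pi_\iota U(\sigma)$ has kernel
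$$
G(\sigma;r,r')=(\cosh\sigma)^{-1/2}e^{i\tau r'^2/2}\,g_\iota(\tau,\,r-r'\operatorname{sech}\sigma).\tag{2.6}
$$
Hence
$$
|G|\lesssim|\sinh\sigma|^{-1/2}.\tag{2.7}
$$
If $(\iota,\tau)$ is admissible and $0\le r'\le r+N|\tau|/2$, then also
$$
|G|+\frac{|\partial_{r'}G|}{N+r'}\lesssim(\cosh\sigma)^{-1/2}N^{-3}\big((r-r')_++N|\tau|\big)^{-4}.\tag{2.8}
$$

For $W$ defined on $[0,S]\times\mathbb R$, we use Duhamel's formula in the form
$$
\Pi_\iota W(s)=\Pi_\iota U(s-S_\iota)W(S_\iota)-\frac i2\int_{S_\iota}^s\Pi_\iota U(s-s')\,PW(s')\,ds',\tag{2.9}
$$
with $S_+=S$ and $S_-=S_0=0$. We use $\iota=0$ here only when $N=1$, so all kernels in (2.9) are admissible.

**Lemma 2.2.** *For $\Pi\in\{1,\Pi_+,\Pi_-,\Pi_0\}$, uniformly in $N$,*
$$
\|\Pi U(s)f\|_{L^2_sL^\infty_r(\mathbb R\times\mathbb R)}\lesssim\|f\|_{L^2}.
$$

*Proof.* Each symbol is an average of indicators of intervals. By a limiting argument, we may assume that $\Pi$ is the sharp projection to a bounded frequency interval $I$. The Fourier transform conjugates $U(s)$ to $U(-s)$, so $\Pi U(s)\Pi$ has kernel
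$$
\frac1{2\pi}\iint_{I\times I}e^{i(r\xi-r'\xi')}K(-s;\xi,\xi')\,d\xi\,d\xi'.
$$
The phase is quadratic, with a definite Hessian of determinant one. After an area-preserving affine substitution, the kernel therefore has modulus $c|\sinh s|^{-1/2}|\int_\Omega e^{\pm i|z|^2/2}dz|$, where $\Omega\subset\mathbb R^2$ is a parallelogram. Every ray from the origin meets $\Omega$ in an interval, so polar coordinates bound the last integral by $4\pi$. Since $|\sinh s|^{-1/2}\in L^1(\mathbb R)$, the lemma follows from $TT^*$ and Young's inequality. ∎

We also use the radial Strichartz estimate [KTV, Lemma 2.7], [KVZ, Lemma 2.8]. For $d\ge2$ and radial $u$, on any time interval containing $0$,
$$
\big\||x|^{\frac{d-1}2}u\big\|_{L^4_tL^\infty_x}\lesssim\|u(0)\|_{L^2}+\|(i\partial_t+\Delta)u\|_{L^{p'}_{t,x}}.\tag{2.10}
$$

### 2.4. A Carleman inequality

Fix a smooth concave $\varphi$ with $\varphi(r)=r$ for $r\le1$ and $\varphi'(r)=0$ for $r\ge2$. The following results are used only in Section 3.

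**Proposition 2.3** (Ionescu–Kenig [IK, Theorems 2.1 and 2.5]).

1. *Let $I=[-\frac12,\frac12]$, let $\beta\ge0$, and let $R$ be sufficiently large in terms of $\beta$. Put $\mu=e^{\beta R\varphi(x_1/R)}$. If $w\in C(I;L^2)$ and $(i\partial_t+\Delta)w=f_1+f_2$ with $f_1\in L^{p'}_{t,x}$ and $f_2\in L^1_tL^2_x$, then*
$$
\|\mu w\|_{L^p_{t,x}}\lesssim\|\mu f_1\|_{L^{p'}_{t,x}}+\|\mu f_2\|_{L^1_tL^2_x}+\sum_\pm\|\mu w(\pm\tfrac12)\|_{L^2},
$$
*with a constant independent of $\beta$ and $R$.*
2. *A solution of (NLS) that vanishes in the same half-space at two different times is zero.*

## 3. Exclusion of the self-similar rate

In this section we prove Theorem 1.1, which follows from Propositions 3.1 and 3.4.

### 3.1. Reduction to a solution with precompact orbit

The argument of this subsection is adapted from [KK, Section 3.1].

**Proposition 3.1.** *If Theorem 1.1 fails, then (2.2) has a nonzero solution on $\mathbb R\times\mathbb R^d$ whose orbit is precompact in $L^2$.*

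We recall the profile decomposition. It involves the symmetries
$$
(\mathbf gf)(t,x)=\lambda^{-d/2}e^{ix\cdot\xi-it|\xi|^2}f\big(t_0+\lambda^{-2}t,\ \lambda^{-1}(x-x_0-2t\xi)\big).
$$

**Proposition 3.2** (Profile decomposition [Ke, BV, TVZ]; see also [Fa, Section 2]). *Let $u_n$ be solutions with $u_n(0)$ bounded in $L^2$. Along a subsequence there are $\phi^j\in L^2$, symmetries $\mathbf g_n^j$ with time and scale parameters $t_n^j,\lambda_n^j$, and maximal solutions $U^j$ with the following properties.*

1. *For each $j$, either $t_n^j\equiv0$ or $t_n^j\to\pm\infty$, and $\|U^j(t_n^j)-e^{it_n^j\Delta}\phi^j\|_{L^2}\to0$.*
2. *For $j\ne l$, the parameters of $(\mathbf g_n^l)^{-1}\mathbf g_n^j$ leave every compact set. In particular, these operators tend weakly to zero on $L^p(\mathbb R^{1+d})$.*
3. *For each $j_0$, we have $u_n(0)=\sum_{j\le j_0}(\mathbf g_n^je^{it\Delta}\phi^j)(0)+r_n^{j_0}$, where $M(u_n)=\sum_{j\le j_0}M(\phi^j)+M(r_n^{j_0})+o(1)$.*
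4. *Let $T_n>0$. Suppose that for each $j$, either $U^j$ scatters forward, or $\limsup_n\big(t_n^j+(\lambda_n^j)^{-2}T_n\big)$ is less than the upper end of its lifespan. Then $u_n$ exists on $[0,T_n]$ for large $n$, and*
$$
\lim_{j_0\to\infty}\limsup_{n\to\infty}\Big\|u_n-\sum_{j\le j_0}\mathbf g_n^jU^j\Big\|_{L^p([0,T_n]\times\mathbb R^d)}=0.
$$

Given $\epsilon>0$ and $m<M(Q)$, let $\mathcal A$ be the class of solutions on bounded intervals $[t_0,T)$ that blow up at $T$ and satisfy
$$
\int_{|x-x_0|\le\epsilon\sqrt{T-t}}|u(t,x)|^2dx\le m\qquad\text{for all }t\in[t_0,T),\ x_0\in\mathbb R^d.\tag{3.1}
$$
This class is invariant under the symmetries $\mathbf g$. If Theorem 1.1 fails, we can fix $\epsilon$ and $m$ so that $\mathcal A\neq\emptyset$.

**Lemma 3.3.** *Let $u_n\in\mathcal A$ be defined on $[0,1)$ and have bounded mass. Then some profile $U^j$ has a restriction in $\mathcal A$.*

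*Proof.* Call $j$ *bad* if $U^j$ does not scatter forward. In that case $t_n^j\equiv0$ or $t_n^j\to-\infty$, and $M(U^j)\ge M(Q)>m$ by [Do]. There are finitely many bad indices by (3), and at least one by (4).

Suppose the lemma fails. For each bad $j$ we can find an interval $[a_j,b_j]$ in the lifespan of $U^j$, with $a_j\ge\lim_nt_n^j$, and a ball $B_j$ of radius less than $\epsilon\sqrt{b_j-a_j}$, such that
$$
\int_{B_j}|U^j(a_j)|^2dx>m.\tag{3.2}
$$
If $U^j$ blows up, this follows from the failure of (3.1), with $b_j$ close to the blow-up time. If $U^j$ is forward global, take $B_j$ and $b_j$ large.

Let $T_n$ be the minimum of $(\lambda_n^j)^2(b_j-t_n^j)$ over the bad indices. Along a subsequence it is attained at a fixed index $l$. By (4), $T_n<1$ for large $n$. Thus $\tilde u_n=(\mathbf g_n^l)^{-1}u_n\in\mathcal A$ blows up later than $b_l$. By (3.1), $\int_{B_l}|\tilde u_n(t)|^2\le m$ on an interval $[a_l,a_l+\eta]$ independent of $n$.

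By (2) and (4), $\tilde u_n\rightharpoonup U^l$ in $L^p([a_l,b_l]\times\mathbb R^d)$. Weak lower semicontinuity and the continuity of $U^l$ in $L^2$ now contradict (3.2). ∎

*Proof of Proposition 3.1.* By Lemma 3.3 and (3), some $u\in\mathcal A$, defined on $[0,1)$, has the least mass in $\mathcal A$. Given $t_n\to1$, apply Lemma 3.3 to
$$
u_n(t,x)=(1-t_n)^{d/4}u\big(t_n+(1-t_n)t,\ \sqrt{1-t_n}\,x\big).
$$
By minimality the resulting profile carries all the mass, so
$$
u_n(0)=(\mathbf g_n^je^{it\Delta}\phi^j)(0)+o_{L^2}(1).
$$
If $t_n^j\to-\infty$, then $\|e^{it\Delta}u_n(0)\|_{L^p(t<0)}\to0$. The local theory would then give $\|u\|_{L^p([0,t_n]\times\mathbb R^d)}\to0$, which is false. Hence $t_n^j\equiv0$. The scales $\lambda_n^j$ are bounded above because $u_n$ blows up at time $1$. They are bounded away from zero by (3.1) at time $0$, because $M(\phi^j)>m$.

For $\zeta=(y_0,\xi)\in\mathbb R^{2d}$, put $\mathbf h_\zeta f(y)=e^{i\xi\cdot(y-y_0/2)}f(y-y_0)$. These operators tend weakly to zero as $|\zeta|\to\infty$. We have shown that $\{\underline u(s)\}_{s\ge0}$ is precompact modulo them. Choose $\zeta(s)$ to maximize $|\langle\underline u(s),\mathbf h_\zeta e^{-|y|^2}\rangle|$. Then $\{\mathbf h_{-\zeta(s)}\underline u(s)\}_{s\ge0}$ is precompact.

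Let $\Phi_s$ be the flow of $\dot y_0=\xi$, $\dot\xi=y_0$. Equation (2.2) is invariant under $\underline u(s)\mapsto\mathbf h_{\Phi_s\zeta}\underline u(s)$. The local theory is uniform on compact sets of data. Hence, for some $\sigma_0>0$, the functions $\mathbf h_{-\Phi_\sigma\zeta(s)}\underline u(s+\sigma)$ with $s\ge0$ and $0\le\sigma\le\sigma_0$ also form a precompact set. Their mass is a positive constant, so
$$
\zeta(s+\sigma)=\Phi_\sigma\zeta(s)+O(1).
$$
In the coordinates $\zeta^\pm=y_0\pm\xi$ this reads $\zeta^\pm(s+\sigma)=e^{\pm\sigma}\zeta^\pm(s)+O(1)$. Summing geometric series gives $\zeta^-(s)=O(1)$ and $\zeta^+(s)=ce^s+O(1)$ for some $c\in\mathbb R^d$. Thus $\zeta(s)=\Phi_s\zeta_*+O(1)$ for some $\zeta_*$.

The solution $\mathbf h_{-\Phi_s\zeta_*}\underline u(s)$ therefore has precompact forward orbit. Any point of its $\omega$-limit set generates the required solution. ∎

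### 3.2. A Liouville theorem in a half-space

**Proposition 3.4.** *A solution of (2.2) on $\mathbb R\times\mathbb R^d$ with precompact orbit in $L^2$ is zero.*

We first localize to a half-space without losing a derivative.

**Lemma 3.5.** *Let $I=[t_0,t_1]$ have length at most $1$. Let $w\in C(I;L^2)$ and $f=(i\partial_t+\Delta)w\in L^{p'}_{t,x}$, and put*
$$
\mathcal N=\|w\|_{L^\infty_tL^2_x(x_1>-1)}+\|f\|_{L^{p'}_{t,x}(x_1>-1)}.
$$
*There are $\tilde w\in C(I;L^2)$, $f_1$ and $f_2$ with $(i\partial_t+\Delta)\tilde w=f_1+f_2$, such that $(\tilde w,f_1,f_2)=(w,f,0)$ for $x_1>0$ and*
$$
\|\tilde w\|_{L^\infty_tL^2_x\cap L^p_{t,x}}+\|f_1\|_{L^{p'}_{t,x}}+\|f_2\|_{L^1_tL^2_x}\lesssim\mathcal N.
$$

*Proof.* Let $\Pi_+$ act in $x_1$, with $N=1$. Define a right inverse of $i\partial_t+\Delta$ by
$$
\mathcal Gc(t)=-i\int_{t_0}^t(1-\Pi_+)e^{i(t-t')\Delta}c(t')\,dt'+i\int_t^{t_1}\Pi_+e^{i(t-t')\Delta}c(t')\,dt'.
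$$
Let $\chi(x_1)$ increase smoothly from $0$ to $1$ on $[-1,-\frac34]$. Then $\chi w=w_1+w_2$, where
$$
\begin{aligned}
w_1&=(1-\Pi_+)e^{i(t-t_0)\Delta}\chi w(t_0)+\Pi_+e^{i(t-t_1)\Delta}\chi w(t_1)+\mathcal G(\chi f),\\
w_2&=\mathcal G\big(2\partial_1(\chi'w)-\chi''w\big).
\end{aligned}
$$
By the Strichartz estimate, $w_1$ has norm $O(\mathcal N)$ in $C(I;L^2)$. Hence so does $w_2$. By (2.5) and the unitarity of the flow in the other variables,
$$
\|\partial_1w_2(t,x_1,\cdot)\|_{L^2(\mathbb R^{d-1})}\lesssim(1+x_1)^{-4}\mathcal N,\qquad x_1\ge-\tfrac12.
$$
Let $\tilde\chi(x_1)$ increase smoothly from $0$ to $1$ on $[-\frac12,0]$. Take $\tilde w=w_1+\tilde\chi w_2$, $f_1=\chi f$ and $f_2=2\tilde\chi'\partial_1w_2+\tilde\chi''w_2$. The Strichartz estimate for $\tilde w$ gives the remaining $L^p$ bound. ∎

**Lemma 3.6.** *There is $\epsilon_0=\epsilon_0(d)>0$ such that a solution $w$ of (NLS) on $(-\frac12,\frac12)$ is zero if*
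$$
\sup_t\|w(t)\|_{L^2(x_1>-3)}\le\epsilon_0\qquad\text{and}\qquad\lim_{t\to\pm1/2}\|w(t)\|_{L^2(x_1>0)}=0.
$$

*Proof.* For $0<\alpha<1$, the function $w_\alpha(t,x)=\alpha^{d/2}w(\alpha^2t,\alpha x)$ solves (NLS) on the closed interval $I=[-\frac12,\frac12]$ and satisfies the first hypothesis. For $0<\ell\le1$, put
$$
Y(\ell)=\sup\big\{\|w_\alpha\|_{L^p(I'\times\{x_1>2\ell-3\})}:\ I'\subset I\text{ an interval},\ |I'|\le\ell^2\big\}.
$$
Lemma 3.5, translated and rescaled, gives
$$
Y(\ell)\le C\epsilon_0+CY(\ell/2)^{1+4/d}.
$$
Since $w_\alpha\in L^p(I\times\mathbb R^d)$, we have $Y(\ell)\to0$ as $\ell\to0$. For small $\epsilon_0$, induction over dyadic $\ell$ gives $Y(1)\le2C\epsilon_0$. (A related exterior bound for $H^1$ solutions appears in [Z].)

Lemma 3.5 now applies to $w_\alpha$ on $I$ with $\mathcal N\lesssim1$. Insert the resulting extension in Proposition 2.3(1). Since $\mu\le1$ for $x_1\le0$,
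$$
\|\mu w_\alpha\|_{L^p(x_1>0)}\lesssim\epsilon_0^{4/d}\|\mu w_\alpha\|_{L^p(x_1>0)}+1+\|\mu\|_{L^\infty}\sum_\pm\|w(\pm\tfrac12\alpha^2)\|_{L^2(x_1>0)}.
$$
The weight is bounded, so the first term on the right can be absorbed. Letting $\alpha\to1$ and then $R\to\infty$ gives $\|e^{\beta x_1}w\|_{L^p(x_1>0)}\lesssim1$, uniformly in $\beta$. Hence $w=0$ for $x_1>0$, and Proposition 2.3(2) gives $w=0$. ∎

*Proof of Proposition 3.4.* Define $w$ by (2.3). For $b>0$,
$$
\|w(\tfrac12\tanh s)\|_{L^2(x_1>b)}=\|\underline u(s)\|_{L^2(y_1>b\cosh s)}.
$$
By precompactness, this tends to zero as $s\to\pm\infty$, and it is at most $\epsilon_0$ for all $s$ if $b$ is large. Lemma 3.6 applies to a translate of $w$. ∎

## 4. Decomposition of the nonlinearity

From now on $u$ is as in Theorem 1.2. Put
$$
v(s,r)=|\mathbb S^{d-1}|^{1/2}\,r^{\frac{d-1}2}\,\underline u(s,r),\qquad s\ge0,\ r>0.
$$
Then $\|v(s)\|_{L^2(0,\infty)}^2=M(u)$ and $Pv=Vv$, where
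$$
V=r^{-2}\Big(\tfrac{(d-1)(d-3)}4-|\mathbb S^{d-1}|^{-2/d}(r|v|^2)^{2/d}\Big).
$$
Since $d\ge2$, the mass alone controls this potential, much as in [OT]:
$$
|V|\lesssim r^{-2}+r^{-1}|v|^2,\qquad\int_a^\infty|V(s,r)|\,dr\lesssim\frac1a.\tag{4.1}
$$

For $a>0$ let $X_a(s)=\|v(s)\|_{L^\infty(a,\infty)}$. Let $\chi_a(r)=\chi_1(r/a)$ increase smoothly from $0$ to $1$ on $[a/2,3a/4]$. We extend $\chi_av$ by zero to the line, so that
$$
P(\chi_av)=\chi_aVv+2\partial_r(\chi_a'v)-\chi_a''v.\tag{4.2}
$$

**Lemma 4.1.** *Let $N\ge\max\{1,1/a\}$. There is $\kappa\ge0$ with $\|\kappa\|_{L^1(\mathbb R)}\lesssim(aN)^{-1/2}$ such that, for admissible $(\iota,\tanh\sigma)$,*
$$
\big\|\Pi_\iota U(\sigma)\big[P(\chi_av)(s)\big]\big\|_{L^\infty(a,\infty)}\le\kappa(\sigma)\,X_{a/2}(s).
$$

*Proof.* Put $\tau=\tanh\sigma$ and $h=a+N|\tau|$. Then $Nh\ge1$ and $h^2\ge|\tau|$. We take $\kappa=C|\sinh\sigma|^{-1/2}h^{-1}$, for which
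$$
\|\kappa\|_{L^1}\lesssim\int_0^\infty\frac{d\sigma}{\sigma^{1/2}(a+N\sigma)}+\frac1{a+N}\lesssim(aN)^{-1/2}.
$$
Fix $r\ge a$. The part of $\chi_aVv$ in $\{r'\ge h/4\}$ is estimated by (2.7) and (4.1).

The rest of (4.2) is supported in $\{a/2\le r'\le\max(h/4,3a/4)\}$. There (2.8) applies, and $(r-r')_++N|\tau|\ge h/4$. We move the derivative in the second term onto $G$. By (4.1), the total contribution is at most $X_{a/2}(s)$ times
$$
C(\cosh\sigma)^{-1/2}(a^{-1}+N+a)N^{-3}h^{-4}\lesssim(\cosh\sigma)^{-1/2}h^{-2}\le|\sinh\sigma|^{-1/2}h^{-1}.\qquad∎
$$

The next proposition replaces the decompositions of [KK, Section 4].

**Proposition 4.2** (Pointwise bound up to radiation). *There is a function $b>0$, with $b(a)\lesssim_na^{-1/2}(1+a)^{-n}$ for every $n$, such that $\rho_a=(X_a-b(a))_+$ satisfies*
$$
\sup_{a>0}\|\rho_a\|_{L^2(0,\infty)}\lesssim1.
$$

*Proof.* We work on $[0,S]$ and extend functions of $s$ by zero. Let $\Lambda\ge1$ and $N=\max\{1,\Lambda/a\}$, and split $\chi_av$ using $1=\Pi_++\Pi_-+\Pi_0$.

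If $a\ge\Lambda$, apply (2.9) to all three pieces. If $a<\Lambda$, apply it to the first two, and use Bernstein's inequality $\|\Pi_0\chi_av\|_{L^\infty}\lesssim N^{1/2}$ for the third. Lemmas 2.2 and 4.1 give
$$
X_a\le f_a+\kappa_a*X_{a/2}+C_0(\Lambda/a)^{1/2}\mathbf 1_{a<\Lambda},
$$
where $f_a\ge0$, $\|f_a\|_{L^2}\le C_0$ and $\|\kappa_a\|_{L^1}\le C_0\max\{a,\Lambda\}^{-1/2}$. The constant $C_0\ge1$ is independent of $a$, $S$ and $\Lambda$.

Fix $\Lambda=16C_0^2$, so that $\|\kappa_a\|_{L^1}\le\frac14$. Define
$$
b(a)=2C_0(\Lambda/a)^{1/2}\quad(a<\Lambda),\qquad b(a)=C_0a^{-1/2}\,b(a/2)\quad(a\ge\Lambda).
$$
This function has the stated decay, and $\|\kappa_a\|_{L^1}b(a/2)+C_0(\Lambda/a)^{1/2}\mathbf 1_{a<\Lambda}\le b(a)$. Therefore
$$
\rho_a\le f_a+\kappa_a*\rho_{a/2}.
$$
The quantity $Y=\sup_a\|\rho_a\|_{L^2(0,S)}$ is finite by (2.10), and $Y\le C_0+Y/4$. Now let $S\to\infty$. ∎

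**Corollary 4.3.** *On $r>0$ we have $Pv=V_0v+F$, where*
$$
|V_0|\lesssim r^{-2},\qquad\|F\|_{L^2_sL^1_r((0,\infty)\times(a,\infty))}\lesssim a^{-1}\quad\text{for all }a>0.
$$

*Proof.* Choose $B$ with $b(a)\le Ba^{-1/2}$, and let $E=\{r|v|^2>8B^2\}$. Put $V_0=V\mathbf 1_{E^c}$ and $F=Vv\mathbf 1_E$. The first bound follows from (4.1).

For almost every $(s,r)\in E$ with $a<r\le2a$, we have $2b(a)<|v|\le b(a)+\rho_a(s)$, and so $|v|\le2\rho_a(s)$. Thus $\|F(s)\|_{L^1(a,2a)}\lesssim\rho_a(s)/a$. Summing over dyadic intervals gives the second bound. ∎

## 5. Exponential localization of the core

For $k\ge1$, put
$$
\mathcal E_k(s)=\int_0^{\sqrt k}\frac{e^{2kr}}{(1+kr)^4}\,|v(s,r)|^2dr.
$$
Both parts of Theorem 1.2 will follow from the next estimate.

**Proposition 5.1** (Exponential moment bound). *For $0<\epsilon<1$ there are $C_\epsilon$ and $k_\epsilon$, depending only on $\epsilon$, $d$ and $M(u)$, such that*
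$$
\sum_{n=0}^\infty\Big(\int_n^{n+1}\mathcal E_k(s)\,ds-C_\epsilon\Big)_+\le e^{(\frac\pi2+\epsilon)k^2},\qquad k\ge k_\epsilon.\tag{5.1}
$$

In this section, implicit constants may depend on $\epsilon$. We choose a large constant $A$ first, and then take $k$ large in terms of $A$. Dependence on $A$ is indicated.

**Lemma 5.2** (The weight). *There is a smooth function $\phi$ on $[A/k,\infty)$ such that, with $q=\phi'^2-\phi''+r^2$:*

- *(a) $e^\phi=e^{kr}/(kr)$ for $r\le\sqrt k$, and $e^{2\phi}\le(1+r)^{2A}e^{(\pi+\epsilon)k^2/2}$ everywhere;*
- *(b) $A/(2r)\le\phi'\le k$ and $|\phi''|\le2k\phi'$;*
- *(c) $q'\gtrsim kr^{-2}+r$, and hence $\phi'q'\gtrsim A(1+r^{-4})$.*

*Proof.* Let $\eta>0$ be small. Choose a smooth nondecreasing $\Theta$ with $\Theta=0$ on $(-\infty,0]$, $\Theta=1$ on $[1+\eta,\infty)$ and $(\Theta^2)'\le1$. For $x\ge0$ put $\gamma(x)=\Theta(1+2\eta-(1-\eta)x^2)$. Then $\gamma$ has compact support and equals $1$ on $[0,\sqrt\eta]$. For a suitable $\eta=\eta(\epsilon)$,
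$$
(\gamma^2)'+2x\ge2\eta x,\qquad\int_0^\infty\gamma\le\frac\pi4\cdot\frac{1+2\eta}{\sqrt{1-\eta}}\le\frac{\pi+\epsilon}4.
$$
Define $\phi$ by
$$
\phi'(r)=\Big(k-\frac1r\Big)\gamma(r/k)+\frac Ar\big(1-\gamma(r/k)\big),
$$
normalized so that $\phi=kr-\log(kr)$ for $r\le\sqrt\eta\,k$. Then (a) and the first part of (b) are immediate.

Write $\phi'=k\gamma(r/k)+\omega(r)$, where $|\omega^{(j)}|\lesssim Ar^{-1-j}$ for $j\le2$. Then $|\phi''|\lesssim k/r\lesssim k\phi'/A$, which completes (b).

For $r\le\sqrt\eta\,k$ we have exactly $q=k^2-2k/r+r^2$. For $r\ge\sqrt\eta\,k$,
$$
q'=k(\gamma^2)'(r/k)+2r+O_A(k^{-1})\ge\eta r\gtrsim kr^{-2}+r.
$$
This proves (c). ∎

*Proof of Proposition 5.1.* Put
$$
R=e^{\epsilon k^2/(12A)},\qquad\Gamma=R^{3A}e^{(\pi+\epsilon)k^2/2}=e^{(\frac\pi2+\frac{3\epsilon}4)k^2}.
$$
Choose $\chi\in C_c^\infty((A/k,2R))$ equal to $1$ on $[2A/k,R]$, with $|\chi^{(j)}|\lesssim r^{-j}$ for $j\le2$. Let $W=\chi v$.

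*Step 1: gaining one derivative.* Let $J=\partial_r-ir$ and $N=4k$. For $f$ supported in $[A/k,\infty)$, define
$$
\mathcal Rf(r)=(1+J/N)^{-1}f(r)=N\int_{-\infty}^re^{-N(r-r')}e^{i(r^2-r'^2)/2}f(r')\,dr'.
$$
Suppose that a positive weight $\mu$ satisfies $\mu'\le2k\mu$. Young's inequality and the identity $\mathcal RJ=N(1-\mathcal R)$ give
$$
\|\mu\mathcal Rf\|_{L^2}\lesssim\min\big\{\|\mu f\|_{L^2},\,k^{1/2}\|\mu f\|_{L^1}\big\},\qquad\|\mu\mathcal RJf\|_{L^2}\lesssim k\|\mu f\|_{L^2}.\tag{5.2}
$$
By Lemma 5.2(b), this applies to $e^\phi$, $re^\phi$ and $e^\phi/\sqrt{\phi'}$. From now on $\mu=e^\phi/\sqrt{\phi'}$.

Put $Z=\mathcal RW$ and $\psi=e^\phi Z$. Then $\psi\in C_sH^1_r$ is supported in $r>A/k$, and both $\psi$ and $\psi_r$ decay exponentially as $r\to\infty$. Since $W=Z+JZ/N$,
$$
e^\phi W=\psi+N^{-1}(\psi_r-\phi'\psi-ir\psi),\qquad|e^\phi W|\lesssim\Big(1+\frac rk\Big)|\psi|+\frac{|\psi_r|}k.\tag{5.3}
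$$
The commutation relation $[P,J]=-2iJ$ gives $PW=(1+J/N)PZ-2i(W-Z)$. By Corollary 4.3,
$$
PZ=\mathcal R\big[V_0W+\chi F+2J(\chi'v)+(2ir\chi'-\chi'')v\big]+2i(Z-\mathcal RZ).\tag{5.4}
$$

*Step 2: the momentum identity.* Define
$$
\mathcal M(s)=\operatorname{Im}\int\bar\psi\psi_r\,dr,\qquad\mathcal D(s)=\int\big(\phi'|\psi_r|^2+q'|\psi|^2\big)\,dr.
$$
Lemma 5.2(c) with $A$ large gives the first bound below. The second follows from (5.2), (5.3) and Lemma 5.2(a):
$$
|\mathcal M|\le\tfrac18\mathcal D,\qquad|\mathcal M|\lesssim R\,\|e^\phi W\|_{L^2}^2\lesssim_A\Gamma.\tag{5.5}
$$
The function $\psi$ solves
$$
2i\psi_s+\psi_{rr}-2\phi'\psi_r+q\psi=e^\phi PZ.
$$
Multiply by $\bar\psi_r$, integrate and take real parts. This gives
$$
\mathcal M'=\int\Big(2\phi'|\psi_r|^2+\tfrac12q'|\psi|^2+\operatorname{Re}\big(\bar\psi_r\,e^\phi PZ\big)\Big)dr\ \ge\ \tfrac12\mathcal D-\|\mu PZ\|_{L^2}^2.\tag{5.6}
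$$
Mollification in $r$ justifies the identity, since $\psi\in C_sH^1_r$ and, by (5.2) and (5.4), $2i\psi_s+\psi_{rr}\in L^2_{s,\mathrm{loc}}L^2_r$.

*Step 3: the errors.* We apply (5.2) to each term of (5.4), and list the contributions to $\|\mu PZ\|_{L^2}^2$.

- By (5.3) and Lemma 5.2(b),(c), the terms $V_0W$ and $Z-\mathcal RZ$ contribute at most
$$
C\int\frac{(1+r^{-4})|\psi|^2+k^{-2}r^{-4}|\psi_r|^2}{\phi'}\,dr\lesssim\frac{\mathcal D}A.
$$
We fix $A$ so that this is at most $\mathcal D/4$.
- On $[A/k,2A/k]$ we have $\mu^2\lesssim_Ak^{-1}$. By conservation of mass, the cutoff terms there contribute $O_A(k^3)$.
- On $\operatorname{supp}\chi$ we have $\mu^2\le re^{2\phi}\lesssim_A\Gamma/R$. The cutoff terms on $[R,2R]$ therefore contribute $O_A(\Gamma X_R^2)$. Since $\Gamma$ is a fixed power of $R$, Proposition 4.2 bounds this by $O_A(1+\Gamma\rho_R^2)$.
- Since $k\le R$, the term $\chi F$ contributes $O_A\big(\Gamma\|F(s)\|_{L^1(1/k,\infty)}^2\big)$.

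Put $f(s)=\rho_R(s)^2+\|F(s)\|_{L^1(1/k,\infty)}^2$. Then $\int_0^\infty f\,ds\lesssim k^2$, and (5.6) becomes
$$
\tfrac14\mathcal D\le\mathcal M'+C_A(k^3+\Gamma f).\tag{5.7}
$$

*Step 4: integration in time.* Multiply (5.7) by $e^{-|s-n|}$ and integrate by parts over $(0,\infty)$. All the integrals are finite because $\mathcal M$ is bounded. The first bound in (5.5) absorbs the term $\int|\mathcal M|e^{-|s-n|}ds$, and the second controls $\mathcal M(0)$. Thus
$$
\int_n^{n+1}\mathcal D\,ds\lesssim_Ak^3+\Gamma\Big(e^{-n}+\int_0^\infty e^{-|s-n|}f(s)\,ds\Big).
$$
The sum over $n$ of the last term is $O(k^2\Gamma)$.

On $[2A/k,\sqrt k]$ we have $\phi'\ge k/2$. There, (5.3) and Lemma 5.2 give
$$
\frac{e^{2kr}|v|^2}{(kr)^4}\lesssim\frac{|\psi|^2}{(kr)^2}+\frac{|\psi_r|^2}{k^2}\lesssim k^{-3}\big(q'|\psi|^2+\phi'|\psi_r|^2\big).
$$
The mass controls the region $r\le2A/k$. Hence $\mathcal E_k\lesssim_A1+k^{-3}\mathcal D$, and (5.1) follows for large $k$. ∎

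## 6. Proof of Theorem 1.2

*Proof of Theorem 1.2(1).* Take $\epsilon=\frac12$ in (5.1). For every large $k$ we obtain $\limsup_n\int_n^{n+1}\mathcal E_k\,ds\le C_{1/2}$. Letting $k\to\infty$ shows that
$$
\int_n^{n+1}\|v(s)\|_{L^2(I)}^2ds\to0\qquad\text{for every compact }I\subset(0,\infty).
$$
Fix $a>0$, and put $\nu(s)=\int_{a/2}^\infty|v(s,r)|\,\frac{dr}r$. By Cauchy–Schwarz, $\nu$ is bounded and the tail of this integral is uniformly small. Hence $\int_n^{n+1}\nu\,ds\to0$. Since $|\sinh\sigma|^{-1/2}$ is integrable, it follows that
$$
\tilde\nu(s):=\int_0^\infty|\sinh(s-s')|^{-1/2}\nu(s')\,ds'\to0\qquad\text{as }s\to\infty.\tag{6.1}
$$

Choose $s_j\to\infty$ such that $U(-s_j)\chi_av(s_j)$ has a weak limit $f_+\in L^2(\mathbb R)$. Set
$$
h(s)=U(s)\Big(f_++\frac i2\int_s^\infty U(-s')\chi_aF(s')\,ds'\Big).
$$
By Corollary 4.3 and the dual of Lemma 2.2, the integral converges in $L^2$ and tends to zero as $s\to\infty$. The difference $W=\chi_av-h$ thus satisfies
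$$
PW=(\chi_aV_0-\chi_a'')v+2\partial_r(\chi_a'v),\qquad U(-s_j)W(s_j)\rightharpoonup0.
$$

Take $N=1$ and $r\ge a$. We use (2.7) for $r'\ge3r/4$ and (2.8) for $a/2\le r'\le3r/4$. For admissible kernels this gives $|G|\lesssim_a|\sinh\sigma|^{-1/2}r'/r$, and the same bound for $\partial_{r'}G$ on $\operatorname{supp}\chi_a'$. Since $|V_0(s,r')|\lesssim r'^{-2}$, the integrals in (2.9) are $O_a(\tilde\nu(s)/r)$, uniformly in $S$.

Sum (2.9) over $\iota$ with $S=s_j$, and let $j\to\infty$. The term containing $W(s_j)$ tends weakly to zero, so
$$
\|W(s)\|_{L^2(a,\infty)}\le\|(1-\Pi_+)U(s)W(0)\|_{L^2(a,\infty)}+C_a\tilde\nu(s).
$$
The first term on the right tends to zero as $s\to\infty$. Indeed, by density we may replace $W(0)$ by some $f\in C_c^\infty(\mathbb R)$. For large $s$, (2.5) and (2.6) then give $|(1-\Pi_+)U(s)f(r)|\lesssim_f(\cosh s)^{-1/2}r^{-4}$ on $r\ge a$. With (6.1), we conclude that
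$$
\|v(s)-U(s)f_+\|_{L^2(a,\infty)}\to0.\tag{6.2}
$$

By the linear one-dimensional case of (2.1), we can write $U(s)f_+(r)=L^{1/2}e^{ir^2/2}w(t,Lr)$, where $w\in C(\mathbb R;L^2(\mathbb R))$ solves $iw_t+w_{xx}=0$. Define
$$
z^*(x)=|\mathbb S^{d-1}|^{-1/2}|x|^{-\frac{d-1}2}w(T,|x|).
$$
Then (6.2) and the continuity of $w$ give $\|u(t)-z^*\|_{L^2(|x|\ge2a\sqrt{T-t})}\to0$. In particular, $z^*$ is the limit of $u(t)$ outside every fixed ball about the origin, so it does not depend on $a$. ∎

*Proof of Theorem 1.2(2).* Put $\ell(s)=\lambda_\delta(t)/L$. By part (1), there is $s_0$ such that
$$
\|u(t)-z^*\|_{L^2(|x|\ge L)}+\|z^*\|_{L^2(|x|\le L)}\le\delta/2,\qquad s\ge s_0.
$$
For these $s$ we have $\ell(s)\le1$. If $\ell(s)>0$, then $\|u(t)-z^*\|_{L^2(|x|\ge\lambda_\delta(t))}=\delta$, and hence $\|v(s)\|_{L^2(\ell(s),1)}\ge\delta/2$. Therefore, for $0<\epsilon<1$ and $k\ge1$,
$$
e^{2(1-\epsilon)k\ell(s)}\lesssim_\epsilon1+\delta^{-2}\mathcal E_k(s),\qquad s\ge s_0.
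$$

For large $S$, define $k$ by $e^{(\pi/2+\epsilon)k^2}=S$. Proposition 5.1 gives $\int_0^S\mathcal E_k\,ds\lesssim_\epsilon S$, so
$$
\frac1{S-s_0}\int_{s_0}^Se^{2(1-\epsilon)k\ell(s)}ds\lesssim_\epsilon\delta^{-2}.
$$
The function $x\mapsto(1+\log x)^2$ is increasing and concave on $[1,\infty)$. By Jensen's inequality,
$$
\frac1{S-s_0}\int_{s_0}^S\ell^2ds\le\frac{(|\log\delta|+C_\epsilon')^2}{(1-\epsilon)^2k^2}=\frac{\frac\pi2+\epsilon}{(1-\epsilon)^2}\cdot\frac{(|\log\delta|+C_\epsilon')^2}{\log S},\tag{6.3}
$$
where $C_\epsilon'$ does not depend on $\delta$. On $[0,s_0]$ the function $\ell$ is bounded, because $u$ is continuous in $L^2$.

Let $S$ correspond to $t_*$ under (2.1). Then $|\log(T-t_*)|=2S+O(1)$, and the left side of (1.1) equals $8\int_0^S\ell^2ds$. By (6.3),
$$
\limsup_{t_*\to T}\frac{\log|\log(T-t_*)|}{|\log(T-t_*)|}\int_0^{t_*}\frac{\lambda_\delta^2(t)}{T-t}\frac{dt}{T-t}\le\frac{2\pi+4\epsilon}{(1-\epsilon)^2}\big(|\log\delta|+C_\epsilon'\big)^2.
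$$
By Remark 1.3, (1.1) holds for $t_*$ close to $T$ with
$$
C=1+\inf_{0<\epsilon<1}\frac{\sqrt{2\pi+4\epsilon}}{1-\epsilon}\big(|\log\delta|+C_\epsilon'\big)=\sqrt{2\pi+o_{\delta\to0}(1)}\,|\log\delta|.\qquad∎
$$
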